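\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Bounds on the Casimir force on a piston of arbitrary shape and composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar or electromagnetic field fills a tube containing a head and a
piston, separated by an empty section of length $a$. Both bodies may have
any shape and may consist of any passive linear material. We prove that, at
every temperature, the magnitude of the Casimir force is at most that
between flat ideal walls a distance $a$ apart, and that diffraction or
imperfect reflection lowers this bound by an explicit amount. Bounds of this
kind were known for specular mirrors. For ideal walls carrying structures of
finite depth we also prove a lower bound, which guarantees attraction
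without any symmetry assumption when the structures are shallow enough.
In particular, at zero temperature no pair of passive periodic structures
separated by an empty slab of width $a$ can exceed Casimir's pressure
$\pi^2\hbar c/240a^4$, and two perfectly conducting gratings of total depth
$h<a/2$ attract with at least the fraction $(a-2h)/(a+2h)$ of it.
\end{abstract}

\maketitle

\section{Introduction}

Casimir's calculation of 1948 gave the pressure $\pi^2/240a^4$ between two
perfectly conducting planes a distance $a$ apart \cite{Casimir}
(we set $\hbar=c=k_B=1$). For closed cavities the corresponding problem is
obscured by divergent self-energies and by the exterior modes. Cavalcanti
\cite{Cavalcanti} avoided both by asking for the force on a piston. He took
a massless Dirichlet field in a semi-infinite strip of width $b$, with a flat
piston at a distance $a$ from the flat end (the head), and found the
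attractive force $F=-P(a)$, where
\begin{equation}
\label{Cav}
P(a)=-\frac{\pi}{b^2}\sum_{j,k=1}^{\infty}k^2
K_1'\left(2\pi jk\,\frac{a}{b}\right)>0.
\end{equation}
The calculation was later extended to three dimensions, to the
electromagnetic field, to general cross sections and to nonzero temperature
\cite{Hertzberg,Marachevsky,Edery}. If $\mu_1\le\mu_2\le\cdots$ are the
cutoff frequencies of the modes of the tube, the result is
\begin{equation}
\label{P}
P(a)=\langle f_0\rangle,\qquad
f_0=\sum_{k}\frac{2\kappa_k}{e^{2\kappa_ka}-1},\qquad
\kappa_k=\sqrt{\xi^2+\mu_k^2}.
\end{equation}
The brackets denote the sum over imaginary frequencies. At zero temperature
$\langle g\rangle=\int_0^\infty g(\xi)\,d\xi/2\pi$, and at temperature $T$
$\langle g\rangle=\frac{T}{2}\,g(0^+)+T\sum_{n\ge1}g(2\pi nT)$.
For $T=0$ and $\mu_k=\pi k/b$, the substitution $\xi=\mu_k\sinh\theta$ turns
Eq.~(\ref{P}) into Eq.~(\ref{Cav}).

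When the head and the piston are not flat, the force depends strongly on
their shapes \cite{Schaden08} and there is no closed formula. Some general
results concern its sign. A body and its mirror image attract
\cite{KK,Bachas}. For a scalar field coupled to positive potentials,
Dirichlet walls included, Schaden gave a random-walk argument that any two
bodies on opposite sides of a plane attract \cite{Schaden11}. This does not
carry over to the electromagnetic field, for which a perforated conducting
plate can repel a needle \cite{Levin}.

Other results concern the size of the force. It is given by the scattering
formula \cite{KK,Scattering}
\begin{equation}
\label{F}
F=-\langle\re f\rangle,\qquad
f(R_A,R_B)=\frac{\partial}{\partial a}
\ln\det\left(1-R_A\,e^{-Qa}R_B\,e^{-Qa}\right),
\end{equation}
where $Q={\rm diag}(\kappa_k)$ and $R_A$, $R_B$ are the reflection matrices
of the two bodies at the frequency $i\xi$. If they are diagonal, with entries
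of modulus at most one, each mode can be estimated separately, and
\begin{equation}
\label{specular}
-\sum_k\frac{2\kappa_k}{e^{2\kappa_ka}+1}\le\re f\le f_0 .
\end{equation}
This is how it was shown that passive specular mirrors attract no more
strongly than ideal ones \cite{LJR,GLR,HJ}, and repel no more strongly
\cite{HJ} than Boyer's pair of a conducting and an infinitely permeable plate
\cite{Boyer}. Beyond planar media, shape-independent limits have been derived
for the force on a point dipole facing a structured body
\cite{Venkataram,Strekha}. We know of no extension of the bound by ideal
mirrors to two extended bodies that both diffract.

Such an extension is not automatic. Suppose that each body exchanges two
modes with $\kappa_1<\kappa_2\le1/a$, so that on these modes
$R_A=\sigma_x$ and $R_B=\pm\sigma_x$. Their contribution to $f$ is
\begin{equation}
\label{swap}
\pm\frac{2(\kappa_1+\kappa_2)}{e^{(\kappa_1+\kappa_2)a}\mp1}.
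\end{equation}
With the lower sign this \emph{violates} the left inequality in
(\ref{specular}), because $s/(e^s+1)$ is strictly concave for $0\le s\le2$.
With the upper sign, the term describing one round trip is larger than for
ideal mirrors, because $se^{-s}$ is strictly concave on the same interval.
The right inequality therefore cannot be proved term by term in the number of
reflections. Nor does it follow from a comparison of energies, since an
inequality cannot be differentiated.

We shall prove that the right inequality nevertheless holds for arbitrary
passive bodies. More precisely,
\begin{equation}
\label{upper}
|F|\le\sqrt{P_AP_B}\le P(a)-\frac{\langle\Delta(R_A)+\Delta(R_B)\rangle}{12a}.
\end{equation}
Here $P_A=\langle f(R_A,R_A^\dagger)\rangle$, and similarly for $B$. A
reciprocal body has $R_A^\dagger=R_A$, and $P_A$ is then the attraction
between $A$ and its mirror image across the same gap. The quantity
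\begin{equation}
\label{Delta}
\Delta(R)=\frac12\sum_{j,k}|R_{jk}|^2\left(e^{-\kappa_ja}-e^{-\kappa_ka}\right)^2
+\frac12\sum_ke^{-2\kappa_ka}\left(2-RR^\dagger-R^\dagger R\right)_{kk}
\end{equation}
is nonnegative. Its first term measures diffraction and its second term
imperfect reflection. Thus Eq.~(\ref{Cav}), obtained for one geometry, is the
maximum of the force over all passive heads and pistons in the strip.

We shall also extend the statement that the piston is attracted. Let the two
bodies be ideal walls of the same kind, covered by structures of depths $h_A$
and $h_B$ as specified in Sec.~\ref{sec2}, and let $h=h_A+h_B$. Then
\begin{equation}
\label{lower}
\frac{1-\gamma}{1+\gamma}\,P(a)\le-F\le P(a),
\qquad\gamma=\frac{h\,|P'(a)|}{2P(a)}.
\end{equation}
For $h=0$ this is the flat result $F=-P(a)$. For $\gamma<1$ it proves
attraction without mirror symmetry, for the electromagnetic and Neumann
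fields as well as the Dirichlet field. In contrast with perturbative
treatments of roughness \cite{Rough}, it places no condition on the slopes or
the lateral scales of the structures.

\section{Casimir force}
\label{sec2}

The system is sketched in Fig.~\ref{fig}. The tube has a bounded cross section
$\Sigma$ with piecewise smooth boundary. The field is either a free scalar of
mass $m\ge0$, in any dimension, with Dirichlet or Neumann side walls, or the
electromagnetic field with perfectly conducting side walls. The section
$0<x<a$ is empty. We call $A$ everything to its left and $B$ everything to its
right, and for the moment the tube extends to infinity behind the piston.
We take Eq.~(\ref{F}) as the definition of the force.

The matrices $R_A$ and $R_B$ refer to the planes $x=0$ and $x=a$ and do not
depend on $a$. The only property of the bodies needed for (\ref{upper}) is the
bound on the operator norms
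\begin{equation}
\label{passive}
\|R_A\|\le1,\qquad\|R_B\|\le1,
\end{equation}
which follows from passivity (see Appendix \ref{apA}). We work at a fixed
frequency $\xi>0$, so that $\kappa_1>0$. By Weyl's law $Q^ne^{-Qa}$ has a finite
trace for all $n\ge0$ and $a>0$, which justifies the operations on traces and
determinants below.

We first bound $f$ by its values for the two mirror pairs. Define
\begin{equation}
X=e^{-Qa/2}R_A\,e^{-Qa/2},\qquad Y=e^{-Qa/2}R_B\,e^{-Qa/2}.
\end{equation}
Both are of trace class and have norm at most $e^{-\kappa_1a}<1$. The
determinant in Eq.~(\ref{F}) equals $\det(1-XY)$. Since
$\partial_a(XY)=-\frac12(QXY+2XQY+XYQ)$, the cyclicity of the trace gives
\begin{equation}
\label{trace}
f(R_A,R_B)=\sum_k\kappa_k\left\{\left[X(1-YX)^{-1}Y\right]_{kk}
+\left[Y(1-XY)^{-1}X\right]_{kk}\right\}.
\end{equation}
The operator
\begin{equation}
C=(1-X^\dagger X)^{1/2}\,(1-YX)^{-1}\,(1-YY^\dagger)^{1/2}
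\end{equation}
satisfies $\|C\|\le1$. This is a form of Hua's inequality \cite{Hua}, and a
proof is included in Appendix \ref{apB}. Writing
$X(1-YX)^{-1}Y=X(1-X^\dagger X)^{-1/2}\,C\,(1-YY^\dagger)^{-1/2}Y$, we get
\begin{equation}
\label{entry}
\left|\left[X(1-YX)^{-1}Y\right]_{kk}\right|^2\le
\left[X(1-X^\dagger X)^{-1}X^\dagger\right]_{kk}
\left[Y^\dagger(1-YY^\dagger)^{-1}Y\right]_{kk}.
\end{equation}
The same holds with $X$ and $Y$ interchanged. We insert both estimates in
Eq.~(\ref{trace}) and apply the Cauchy--Schwarz inequality to the sum over $k$
and over the two terms. The factors containing $X$ add up to
\begin{equation}
\sum_k\kappa_k\left\{\left[X(1-X^\dagger X)^{-1}X^\dagger\right]_{kk}
+\left[X^\dagger(1-XX^\dagger)^{-1}X\right]_{kk}\right\}\ge0,
\end{equation}
which is Eq.~(\ref{trace}) with $Y=X^\dagger$. The factors containing $Y$ add up
in the same way. Hence
\begin{equation}
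\label{Schwarz}
|f(R_A,R_B)|^2\le f(R_A,R_A^\dagger)\,f(R_B,R_B^\dagger).
\end{equation}
Reflection positivity gives a Schwarz inequality for the partition functions
\cite{Bachas}. Equation (\ref{Schwarz}) is one for the forces.

Next we bound the force within a mirror pair. Write the eigenvalues of
$XX^\dagger$ as $e^{-l_k(a)}$, with $0<l_1\le l_2\le\cdots\le\infty$. Then
\begin{equation}
\label{Phi}
f(R_A,R_A^\dagger)=\Phi'(a),\qquad
\Phi(a)=-\sum_k u\bigl(l_k(a)\bigr),\qquad u(s)=-\ln(1-e^{-s}).
\end{equation}
The partial sums $S_k=l_1+\cdots+l_k$ are given by the norms of the
antisymmetric tensor powers of $X$, namely $e^{-S_k/2}=\|\wedge^kX\|$.
They have two properties:
\begin{eqnarray}
S_k(a)&\ge&2a\,(\kappa_1+\cdots+\kappa_k),
\label{S1}\\
\lambda S_k(a)&\ge&S_k(\lambda a)\qquad(\lambda>1).
\label{S2}
\end{eqnarray}
The first follows from
$\|\wedge^kX\|\le\|\wedge^ke^{-Qa/2}\|^2\,\|\wedge^kR_A\|$ and (\ref{passive}).
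The second is a variant of Araki's inequality \cite{Araki}, and we prove it by
complex interpolation, a known route to such inequalities \cite{SBT}. The
matrix elements of $G(z)=\wedge^k(e^{-Qz/2}R_A\,e^{-Qz/2})$ are bounded and
continuous in the strip $0\le\re z\le\lambda a$ and analytic in its interior.
Since $e^{-iQy/2}$ is unitary for real $y$, the norm $\|G(z)\|$ depends only on
$\re z$. It is at most $1$ on the left edge of the strip and equals
$e^{-S_k(\lambda a)/2}$ on the right edge. Hadamard's three-lines theorem then
gives $\|G(a)\|\le e^{-S_k(\lambda a)/2\lambda}$, which is (\ref{S2}).

To use these properties we need the Tomi\'c--Weyl inequality \cite{MOA}
(see Appendix \ref{apB}). Let $x_k$ and $y_k$ be nondecreasing sequences in
$(0,\infty]$, and let $g$ be a differentiable, convex, decreasing function on
$(0,\infty)$ with $g(\infty)=0$. Then
\begin{equation}
\label{TW}
\sum_{j\le k}x_j\ge\sum_{j\le k}y_j\ \ \mbox{for all }k
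\quad\Longrightarrow\quad\sum_kg(x_k)\le\sum_kg(y_k).
\end{equation}
By (\ref{S2}) we may take $x_k=\lambda l_k(a)$, $y_k=l_k(\lambda a)$ and $g=u$.
Using the convexity of $u$ once more, and writing $l_k$ for $l_k(a)$, we find
\begin{equation}
\Phi(\lambda a)-\Phi(a)\le\sum_k\left[u(l_k)-u(\lambda l_k)\right]
\le(\lambda-1)\sum_k\psi(l_k),
\end{equation}
where $\psi(s)=-su'(s)=s/(e^s-1)$. Dividing by $\lambda-1$ and letting
$\lambda\to1$ gives
\begin{equation}
\label{virial}
a\,f(R_A,R_A^\dagger)\le\sum_k\psi(l_k).
\end{equation}

The right-hand side no longer contains a derivative. Moreover $\psi$ is convex,
although the individual round-trip terms $se^{-ns}$ that make it up are not.
In fact $\psi(s)-e^{-s}/6$ is convex and decreasing (see Appendix \ref{apB}).
By (\ref{S1}) we may apply (\ref{TW}) to this function, with $x_k=l_k$ and
$y_k=2\kappa_ka$:
\begin{equation}
\label{major}
\sum_k\psi(l_k)\le\sum_k\psi(2\kappa_ka)
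-\frac16\left(\Tr e^{-2Qa}-\Tr XX^\dagger\right).
\end{equation}
The first term on the right is $af_0$. Since
$\Tr XX^\dagger=\sum_{j,k}|(R_A)_{jk}|^2e^{-(\kappa_j+\kappa_k)a}$, expanding the
square in Eq.~(\ref{Delta}) shows that the expression in parentheses is
$\Delta(R_A)$. We have thus proved
\begin{equation}
\label{mirror}
0\le f(R_A,R_A^\dagger)\le f_0-\frac{\Delta(R_A)}{6a},
\end{equation}
and the same for $B$. Together with (\ref{Schwarz}), this gives
\begin{equation}
\label{disk}
|f(R_A,R_B)|\le f_0
\end{equation}
for all complex matrices that satisfy (\ref{passive}). We now sum over
frequencies. The first inequality in (\ref{upper}) follows from (\ref{Schwarz})
and the Cauchy--Schwarz inequality for $\langle\cdots\rangle$. The second follows
from (\ref{mirror}) and $\sqrt{P_AP_B}\le(P_A+P_B)/2$.

Flat ideal walls attain $|F|=P(a)$. Conversely, equality requires
$\Delta(R_A)=\Delta(R_B)=0$ at (almost) every frequency $\xi>0$ that contributes,
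so both matrices are unitary and commute with $Q$. If $e^{i\theta_k}$ are the
eigenvalues of $R_AR_B$, then $f=\sum_k2\kappa_k/(e^{2\kappa_ka-i\theta_k}-1)$,
and $|\re f|=f_0$ only if all $e^{i\theta_k}=1$. The maximum is therefore reached
only when a round trip returns every mode exactly as it does between flat ideal
walls.

We turn to the lower bound in (\ref{lower}). Each body now consists of a flat
ideal wall with a layer of depth $h_A$ or $h_B$ in front of it, and both belong
to the same one of the following classes:
\begin{itemize}
\item[(i)] electromagnetic field, perfectly conducting wall, and a layer
containing any arrangement of perfect conductors and of nonmagnetic materials
with a real symmetric permittivity $\varepsilon(i\xi,{\bf r})\ge1$;
\item[(ii)] scalar field, Dirichlet wall, and a layer containing any Dirichlet
obstacles and any potential $V\ge0$;
\item[(iii)] scalar field, Neumann wall, and a layer containing any Neumann
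obstacles.
\end{itemize}
An ideal surface of arbitrary profile is a special case, the depth being its
peak-to-valley height. It is shown in Appendix \ref{apA} that
\begin{equation}
\label{W}
R_A=\eta\,(1-W_A)(1+W_A)^{-1},\qquad0\le W_A\le\tanh(Qh_A),
\end{equation}
and likewise for $B$, with the same sign $\eta=\pm1$.

The lower bound is a consequence of the upper one, because (\ref{disk}) holds for
complex matrices. Replace $W_A$ and $W_B$ in (\ref{W}) by $tW_A$ and $tW_B$, and
call $f(t)$ the resulting value of $f$. Condition (\ref{passive}) holds whenever
$\re t\ge0$. The function $f(t)$ is thus analytic in a neighborhood of this
half-plane, and $|f(t)|\le f_0$ in the half-plane. It is real for $t\ge0$, where
$X$ and $Y$ are Hermitian, and $f(0)=f_0$. By the maximum principle
$f(t)\neq-f_0$ for $\re t>0$. Consequently
\begin{equation}
H(t)=\re\frac{f_0-f(t)}{f_0+f(t)}
\end{equation}
is a nonnegative harmonic function for $\re t>0$. Harnack's inequality for the
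half-plane states that $H(1)\le H(t)/t$ for $0<t<1$. Letting $t\to0$, we obtain
\begin{equation}
\label{Harnack}
\frac{f_0-f(1)}{f_0+f(1)}\le-\frac{1}{2f_0}\left.\frac{df}{dt}\right|_{t=0}.
\end{equation}
To first order in $t$, the logarithm of the determinant in Eq.~(\ref{F}) changes
by $2t\sum_k(W_A+W_B)_{kk}\,n_k$, where $n_k=(e^{2\kappa_ka}-1)^{-1}$. Only
diagonal elements appear, and (\ref{W}) gives $(W_A+W_B)_{kk}\le\kappa_kh$. Hence
\begin{equation}
\label{v}
-\frac12\left.\frac{df}{dt}\right|_{t=0}
=\sum_k(W_A+W_B)_{kk}\,|\partial_an_k|
\le\frac h2\,|\partial_af_0|=:v.
\end{equation}
Solving (\ref{Harnack}) for $f(1)$ yields $f(1)\ge2f_0^2/(f_0+v)-f_0$. Finally,
$\langle v\rangle=\gamma P$, and the Cauchy--Schwarz inequality gives
$\langle f_0^2/(f_0+v)\rangle\ge\langle f_0\rangle^2/\langle f_0+v\rangle$. Therefore
\begin{equation}
-F=\langle f(1)\rangle\ge\frac{2P}{1+\gamma}-P=\frac{1-\gamma}{1+\gamma}\,P,
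\end{equation}
which completes the proof of (\ref{lower}).

The interval in (\ref{lower}) is optimal to first order in $h$. Layers filled
with the ideal material give $-F=P(a)$, while empty layers give
$-F=P(a+h)=(1-2\gamma)P(a)+O(h^2)$. For the strip of Eq.~(\ref{Cav}), the
asymptotic forms of $P$ found in Ref.~\cite{Cavalcanti} give
\begin{equation}
\gamma\sim\frac{3h}{2a}\quad(a\ll b),\qquad
\gamma\sim\frac{\pi h}{b}\quad(a\gg b).
\end{equation}

The bounds also apply to a box of finite length, with a second empty section of
length $a'$ behind the piston. A displacement of the piston keeps $a+a'$ fixed,
so the total force is the difference of two terms of the form (\ref{F}), one for
each section. In each term everything on one side of the section counts as a
single passive body, and the piston need not be opaque. Thus
$|F_{\rm tot}|\le P(a)+P(a')$. If the faces bounding the first section belong to
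one of the classes (i)--(iii), then
\begin{equation}
F_{\rm tot}\le-\frac{1-\gamma}{1+\gamma}\,P(a)+P(a').
\end{equation}
Since $P$ is strictly decreasing, a piston whose shorter compartment has flat
ideal faces of the same kind is drawn toward that end, whatever the shapes and
materials bounding the longer one.

Lastly, the tube may be replaced by two laterally infinite bodies that are
periodic with a common cell $\Sigma$ of any size. At a fixed Bloch vector
${\bf k}$ the modes are discrete, with $\mu=|{\bf k}+{\bf G}|$ for the
electromagnetic field and ${\bf G}$ in the reciprocal lattice, and every step above
applies unchanged. If $\langle\cdots\rangle$ includes the integral
$\int d^2k/(2\pi)^2$ over the Brillouin zone, $F$ becomes the force per unit area
and $P$ the pressure between ideal planes. At $T=0$ we obtain
\begin{equation}
\label{plates1}
|F|\le\frac{\pi^2}{240a^4}
\end{equation}
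for all passive gratings, photonic crystals and metamaterials. In this case
$\gamma=2h/a$, so for structures of class (i)
\begin{equation}
\label{plates2}
\frac{a-2h}{a+2h}\,\frac{\pi^2}{240a^4}\le-F\le\frac{\pi^2}{240a^4}.
\end{equation}
Two such structures attract whenever $a>2h$, for any profiles and any lateral
displacement.

\section{Conclusion}

The force on a flat ideal piston is the largest Casimir force that passive bodies
in thermal equilibrium can exert across an empty section of given length and
cross section. No choice of shape, and no magnetic, chiral or nonreciprocal
response, can exceed it. The proof reduces the general case to mirror pairs
through a Schwarz inequality for forces, and treats mirror pairs by majorization.
Continued to complex reflection matrices, the same bound gives an explicit
condition under which two unrelated structured surfaces attract.

Two constants remain undetermined. The bound (\ref{plates1}) is attained for
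attraction, but we have not found the largest possible repulsion. Boyer's plates
reach $7/8$ of the bound \cite{Boyer}, and example (\ref{swap}) shows that
(\ref{passive}) alone does not enforce Boyer's value frequency by frequency.
We also do not claim that the condition $a>2h$ for attraction is the weakest
possible.

\appendix

\section{}
\label{apA}

Here we derive (\ref{passive}) and (\ref{W}) for the body $A$. Reversing $x$ gives
the same results for $B$. In the empty section a scalar field of frequency $i\xi$
can be expanded in orthonormal transverse modes $\chi_k$ as
\begin{equation}
\phi=\sum_k\kappa_k^{-1/2}\alpha_k(x)\,\chi_k,\qquad
\partial_x\phi=\sum_k\kappa_k^{1/2}\beta_k(x)\,\chi_k.
\end{equation}
Maxwell's equations read $\nabla\times{\bf E}=-\xi{\bf B}$ and
$\nabla\times{\bf H}=\xi{\bf D}$. With the orthonormal vector modes ${\bf e}_k$ of
the waveguide, the corresponding expansion is
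\begin{equation}
{\bf E}_\perp=\sum_kZ_k^{1/2}\alpha_k(x)\,{\bf e}_k,\qquad
{\bf H}_\perp=-\sum_kZ_k^{-1/2}\beta_k(x)\,\hat{\bf x}\times{\bf e}_k,
\end{equation}
where $Z_k=\xi/\kappa_k$ for TE modes and $Z_k=\kappa_k/\xi$ for TM and TEM modes.
In both cases the field equations become $\alpha'=Q\beta$ and $\beta'=Q\alpha$, so
\begin{equation}
\label{pq}
\alpha=e^{Qx}p+e^{-Qx}q,\qquad\beta=e^{Qx}p-e^{-Qx}q.
\end{equation}
The wave $p$ is incident on $A$, and $q=R_Ap$ defines the reflection matrix.
Another normalization of the modes would not change the determinant in
Eq.~(\ref{F}).

At $x=0$ we have $\re\alpha^\dagger\beta=\|p\|^2-\|q\|^2$. On the other hand, the
divergence theorem applied to $\phi^*\nabla\phi$ or to ${\bf E}^*\times{\bf H}$
gives
\begin{eqnarray}
\alpha^\dagger\beta&=&\int_{x<0}\left[|\nabla\phi|^2+(\xi^2+m^2)|\phi|^2
+\phi^*V\phi\right],
\label{Ws}\\
\alpha^\dagger\beta&=&\xi\int_{x<0}\left({\bf E}^*\cdot{\bf D}
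+{\bf B}^*\cdot{\bf H}\right),
\label{Wem}
\end{eqnarray}
respectively, where $V(i\xi)$ is the response of the material to the scalar field.
Ideal surfaces contribute no boundary terms, and in the periodic case the terms
from opposite faces of the cell cancel. Up to a positive factor, the real parts of
these integrals are the power needed to sustain a field growing as $e^{\xi t}$ in
the region $x<0$. Passivity means that they are nonnegative. For
$({\bf D},{\bf B})=M(i\xi)({\bf E},{\bf H})$ this is the usual condition
$M+M^\dagger\ge0$, which requires neither locality, isotropy nor reciprocity.
Hence $\|q\|\le\|p\|$, which is (\ref{passive}).

For the classes (i)--(iii), suppose first that the structures do not touch the
plane $x=0$, and write $\beta=\Lambda\alpha$ on that plane. The right-hand sides of
(\ref{Ws}) and (\ref{Wem}) are now positive Hermitian forms, the latter being
$\int(\xi\,{\bf E}^*\cdot\varepsilon{\bf E}+\xi^{-1}|\nabla\times{\bf E}|^2)$, and the
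field equations are their Euler--Lagrange equations. So $\Lambda$ is Hermitian, and
$\alpha^\dagger\Lambda\alpha$ is the minimum of the form over the admissible fields
with boundary value $\alpha$.

In classes (i) and (ii) an empty layer has $\alpha(-h_A)=0$, hence
$\Lambda=\coth(Qh_A)$. Material in the layer increases the form, and ideal obstacles
restrict the admissible fields. Therefore $\Lambda\ge\coth(Qh_A)$, and
$W_A=\Lambda^{-1}$ satisfies the inequalities in (\ref{W}). The relation
$p+q=W_A(p-q)$ gives the expression for $R_A$, with $\eta=-1$.

In class (iii) an empty layer has $\beta(-h_A)=0$, hence $\Lambda=\tanh(Qh_A)$.
Neumann obstacles remove part of the domain of integration and impose no constraint
on the fields. Therefore $0\le\Lambda\le\tanh(Qh_A)$, and (\ref{W}) holds with
$W_A=\Lambda$ and $\eta=+1$.

Since inversion reverses the order of positive operators, (\ref{W}) is equivalent to
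$e^{-2Qh_A}\le\eta R_A\le1$. If the structures touch the plane $x=0$, we apply this
at the plane $x=\delta>0$, where the reflection matrix is
$e^{-Q\delta}R_A\,e^{-Q\delta}$, and let $\delta\to0$.

\section{}
\label{apB}

This Appendix contains the proofs of the three elementary facts used in
Sec.~\ref{sec2}.

To see that $\|C\|\le1$, take a vector $w$ and set
$z=(1-YX)^{-1}(1-YY^\dagger)^{1/2}w$, so that
\begin{equation}
z=(1-YY^\dagger)^{1/2}\,w+Y\,(Xz).
\end{equation}
The row operator $\bigl((1-YY^\dagger)^{1/2},\,Y\bigr)$ has norm one, because its
product with its adjoint is the identity. Hence $\|z\|^2\le\|w\|^2+\|Xz\|^2$, and
$\|Cw\|^2=\|z\|^2-\|Xz\|^2\le\|w\|^2$.

To prove (\ref{TW}), let $n$ be any index with $x_n<\infty$. Then $y_1,\ldots,y_n$
are finite as well. Put $c_k=-g'(x_k)$ and $D_k=\sum_{j\le k}(x_j-y_j)\ge0$. The $c_k$
are nonnegative and nonincreasing, so convexity and summation by parts give
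\begin{equation}
\sum_{k=1}^n\left[g(y_k)-g(x_k)\right]\ge\sum_{k=1}^nc_k(x_k-y_k)
=c_nD_n+\sum_{k=1}^{n-1}(c_k-c_{k+1})D_k\ge0.
\end{equation}
Terms with $x_k=\infty$ contribute nothing to $\sum_kg(x_k)$, and $g\ge0$. Taking the
supremum over $n$ gives (\ref{TW}).

Finally, with $s=2t$ we have $\psi(s)=t\coth t-t$, and therefore
\begin{equation}
\psi''(s)=\frac{t\cosh t-\sinh t}{2\sinh^3t}.
\end{equation}
Using $\sinh(2\tau)/2\tau\le e^{2\tau}\le e^{2t}$ for $0<\tau\le t$, we find
\begin{equation}
\sinh^3t=3\int_0^t\frac{\sinh2\tau}{2\tau}\,\tau\sinh\tau\,d\tau
\le3e^{2t}\,(t\cosh t-\sinh t).
\end{equation}
Thus $\psi''(s)\ge e^{-s}/6$. The function $\psi(s)-e^{-s}/6$ is convex and tends to
zero at infinity, so it is also decreasing.

\begin{figure}[h]
\begin{picture}(400,125)(0,-10)
\put(20,10){\line(1,0){370}}
\put(20,110){\line(1,0){370}}
\multiput(60,10)(0,10){10}{\line(0,1){5}}
\multiput(200,10)(0,10){10}{\line(0,1){5}}
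\put(40,4){\vector(-1,0){20}}\put(40,4){\vector(1,0){20}}
\put(130,4){\vector(-1,0){70}}\put(130,4){\vector(1,0){70}}
\put(220,4){\vector(-1,0){20}}\put(220,4){\vector(1,0){20}}
\thicklines
\put(20,10){\line(0,1){30}}\put(20,40){\line(1,0){40}}
\put(60,40){\line(0,1){20}}\put(35,60){\line(1,0){25}}
\put(35,60){\line(0,1){30}}\put(35,90){\line(1,0){15}}
\put(50,90){\line(0,1){20}}
\put(215,10){\line(0,1){20}}\put(215,30){\line(1,0){25}}
\put(240,30){\line(0,1){40}}\put(200,70){\line(1,0){40}}
\put(200,70){\line(0,1){15}}\put(200,85){\line(1,0){25}}
\put(225,85){\line(0,1){25}}\put(280,10){\line(0,1){100}}
\put(8,62){\Large$A$}\put(252,55){\Large$B$}
\put(33,-9){$h_A$}\put(127,-9){$a$}\put(213,-9){$h_B$}
\end{picture}
\caption{A head $A$ and a piston $B$ separated by an empty section of length $a$.
The depths $h_A$ and $h_B$ enter only the lower bound in (\ref{lower}).}
\label{fig}
\end{figure}

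\end{document}
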